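# A short proof of the Flake–Laugwitz theorem on the center of Deligne's category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake and Laugwitz constructed objects in the Drinfeld center of Deligne's category $\underline{\mathrm{Rep}}(S_t)$. They showed that these objects generate a ribbon category interpolating the centers of the categories $\mathrm{Rep}(S_N)$. We give a short proof of their theorem, for every $t$ and every field of characteristic zero. The half-braidings are permutation matrices, and each entry that has to be computed is a finite sum independent of $t$. A separate elementary argument shows that these objects generate the whole center.

## 1. Statement and previous work

### Conventions

Let $k$ be a field of characteristic zero and let $t\in k$. Put $\Omega_N=\{1,\dots,N\}$. We write $[P]$ for $1$ if $P$ is true and $0$ otherwise.

The partition category has objects $X^m=X^{\otimes m}$. The partitions of $\{1,\dots,l,1',\dots,m'\}$ form a basis of $\operatorname{Hom}(X^l,X^m)$. Composition is concatenation, with a factor $t$ for each closed block. Deligne's category $\mathcal R_t=\underline{\mathrm{Rep}}(S_t)$ is its completion under finite direct sums and summands.

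Define morphisms $\xi_\pi$ by $\pi=\sum_{\tau\ge\pi}\xi_\tau$, where $\tau\geq\pi$ means that $\tau$ is equal to or coarser than $\pi$. They are called $x_\pi$ in [FL]. A permutation $z\in S_n$ is identified with the partition with blocks $\{i,z(i)'\}$.

We use only the following standard background, which is already needed to state the theorem.

* **The center** [TV, §§3.3, 5.2]. An object of $\mathcal Z(\mathcal R_t)$ is an object $V$ with a *half-braiding*: a natural isomorphism $c_Y:V\otimes Y\to Y\otimes V$ such that $c_{Y\otimes Y'}=(1\otimes c_{Y'})(c_Y\otimes1)$. Natural transformations extend uniquely to sums and summands, so it suffices to give $c_Y$ for $Y=X^m$. We call a morphism *central* if it commutes with the half-braidings. The center inherits a pivotal structure. Its left and right twists $\theta^l_V,\theta^r_V$ are the two partial traces of $c_V$, and they are natural in $V$. A full monoidal subcategory closed under duals is *ribbon* if the two twists agree on it.

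* **Crossed modules** [Ka, §XIII.5]. $\mathcal Z(\mathrm{Rep}\,S_N)$ is the category of representations $M=\bigoplus_{g\in S_N}M_g$ with $hM_g=M_{hgh^{-1}}$. The half-braiding is $v\otimes y\mapsto gy\otimes v$ for $v\in M_g$.

* **Specialization** [De, §6], [CO, §§2, 3.4]. There is a full, essentially surjective, symmetric monoidal functor $F_N:\mathcal R_N\to\mathrm{Rep}\,S_N$ with $F_N(X^m)=k\Omega_N^m$. It sends a partition $\pi$ to the matrix
$$\pi(y,x)=[\text{the labelling } i\mapsto x_i,\ j'\mapsto y_j\text{ is constant on each block of }\pi].\tag{1}$$
Applying $F_N$ to half-braidings gives a braided pivotal functor $Q:\mathcal Z(\mathcal R_N)\to\mathcal Z(\mathrm{Rep}\,S_N)$.

### The theorem

Let $n\ge0$ and let $\sigma\in S_n$ have centralizer $C$. Let $\rho:C\to M_r(k)$ be any map for which $|C|^{-1}\sum_z z\otimes\rho(z)$ is idempotent in $kC\otimes M_r(k)$. Representations of $C$ are examples. Put
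$$e_\rho=\frac1{|C|}\sum_{z\in C}\xi_z\otimes\rho(z)\in\operatorname{End}\big((X^n)^{\oplus r}\big),\qquad d=1+\sum_{i=1}^n\big(E^i_{\sigma(i)}-E^i_i\big)\in\operatorname{End}(X^{n+1}).$$
The partition $E^i_j$ is obtained from the identity of $X^n$ by adding $n+1$ to the block of $i$ and $(n+1)'$ to the block of $j$.

**Theorem 1** (Flake–Laugwitz [FL]).

**(a)** *The morphism $e_\rho$ is idempotent. Its image has a half-braiding whose component at $X$ is $(e_\rho\otimes1)d^{\oplus r}(e_\rho\otimes1)$ followed by the symmetry. Call this object of the center $W_{\sigma,\rho}$.*

**(b)** *Let $\mathcal D_t\subseteq\mathcal Z(\mathcal R_t)$ be the full subcategory generated by all $W_{\sigma,\rho}$, for all $n$, under tensor products, finite direct sums and summands. Then $\mathcal D_t$ is ribbon, and the twist of $W_{\sigma,\rho}$ is $(\sigma^{-1})^{\oplus r}e_\rho$.*

**(c)** *For every integer $N\ge0$, the functor $Q:\mathcal D_N\to\mathcal Z(\mathrm{Rep}\,S_N)$ is full and essentially surjective.*

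The following strengthening was a question in [FL]. Flake, Harman and Laugwitz [FHL] proved it for $k=\mathbb C$.

**Theorem 2.** *$\mathcal D_t=\mathcal Z(\mathcal R_t)$. Hence (b) and (c) hold for the whole center.*

### Previous proofs

The proof in [FL] is diagrammatic. It finds generators of the partition category, proves an annihilation lemma by induction, and expands $d$ on two strands to check naturality against each generator. It obtains the twists by expanding an $n$-fold product and tracking cancellations.

The paper [FHL] realizes the center through ultraproducts in rank and characteristic. It recovers the $W_{\sigma,\rho}$ from an induction functor and classifies the indecomposable objects. For the ribbon property it refers to [FL].

Etingof and Snowden [ES] describe the center of the abelian version of Deligne's category, and of many other categories, by Yetter–Drinfeld modules. They use the measures, completed group algebras and abelian envelopes of Harman and Snowden [HS], together with Deligne's fundamental group and a theory of supports. Their main theorems do not concern (b) or (c).

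### What is new

The contribution is a simpler proof of both theorems.

1. Theorem 1 is reduced to one observation (Lemma 3) and three comparisons of matrix entries (Proposition 4). The proof, in §§2–3, needs no generators, diagram expansions, ultraproducts, measures or abelian envelopes. It does not use the classification of simple crossed modules.
2. Fullness is proved by an explicit lift. In [FL, §3.5] it is inferred from essential surjectivity and Schur's lemma. That inference needs a further argument, as the forgetful functor $\mathrm{Rep}\,S_2\to\mathrm{Vec}$ shows.
3. Theorem 2 is proved directly in $\mathcal R_t$, uniformly in $t$ and $k$, by a dimension count and the diagonalization of one endomorphism. This is §4, which is not needed for Theorem 1.

Several ideas are borrowed. Describing morphisms by infinite invariant matrices comes from [HS], as does the integral in §4. The braiding of crossed sets is due to Freyd and Yetter [FY], and Hasegawa [Ha] showed that crossed sets and relations form a ribbon category. Our crossed sets are in substance examples of the Yetter–Drinfeld modules of [ES]. Studying a half-braiding through its matrix coefficients and their support, as in §4, is also the strategy of [ES]. We assume no result of these papers, nor of [FL] or [FHL].

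## 2. Finite sums do not depend on $t$

Let $\Omega=\{1,2,\dots\}$ and let $G$ be the group of all permutations of $\Omega$. With labels in $\Omega$, formula (1) attaches a $G$-invariant matrix to each partition.

The $G$-orbits on $\Omega^m\times\Omega^l$ are the patterns of equalities among the entries, so they too are indexed by partitions. The matrix of $\pi$ is the sum of the indicator functions of the orbits $\tau\ge\pi$. Hence $\xi_\pi$ is the indicator function of the orbit $\pi$, and
$$\operatorname{Hom}(X^l,X^m)=\{G\text{-invariant functions }\Omega^m\times\Omega^l\to k\}.$$
The tensor product is the Kronecker product, and $F_N$ restricts a matrix to labels in $\Omega_N$.

**Lemma 3.** *Let $f,h$ be composable morphisms between powers of $X$, and fix tuples $w,x$. If $f(w,y)h(y,x)$ is nonzero for only finitely many $y$, then*
$$(fh)(w,x)=\sum_y f(w,y)h(y,x).$$

*Proof.* Keep the matrices $f,h$ fixed and let the parameter vary. The left side is a polynomial $P(t)$. Since $F_N$ is a functor, for large $N$ the value $P(N)$ is the sum over those $y$ with entries in $\Omega_N$. For large $N$ this is the whole sum. So $P$ is constant and equal to that sum. ∎

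In particular, composing with a permutation matrix or a diagonal matrix has its usual effect. Every composition in this section and the next is computed by Lemma 3.

A $G$-stable subset $A\subseteq\Omega^n$ gives a diagonal idempotent of $X^n$, whose image we also call $A$. Morphisms $A\to B$ are invariant $B\times A$ matrices, and $A\otimes B=A\times B$. An equivariant bijection $\phi:A\to B$ gives the isomorphism $[b=\phi(a)]$, compatibly with composition.

The object $A$ is self-dual, with evaluation and coevaluation both given by $[a=a']$. So the right and left partial traces of an equivariant bijection $\phi$ of $A\times A$ have $(b,a)$ entries
$$\sum_{x\in A}[\phi(a,x)=(b,x)]\qquad\text{and}\qquad\sum_{x\in A}[\phi(x,a)=(x,b)],\tag{2}$$
whenever these sums are finite.

## 3. Proof of Theorem 1

A *crossed set* is a $G$-stable subset $A\subseteq\Omega^n$ with permutations $g_a\in G$, for $a\in A$, such that $g_a$ moves only entries of $a$ and
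$$g_{ha}=hg_ah^{-1}\qquad(h\in G).$$
A product $A\times B$ of crossed sets is a crossed set with $g_{(a,b)}=g_ag_b$. Replacing each $g_a$ by its inverse gives a crossed set $\bar A$.

**Proposition 4.** *Let $A$ and $B$ be crossed sets.*

1. *The maps $c(a,x)=(g_ax,a)$, for $x\in\Omega^m$, form a half-braiding on $A$. The tensor product of $A$ and $B$ in the center is the crossed set $A\times B$.*
2. *A morphism $f:A\to B$ is central if $f(b,a)=0$ whenever $g_a\ne g_b$.*
3. *In the center, $\bar A$ is dual to $A$. Both twists of $A$ equal $a\mapsto g_aa$.*

*Proof.* (1) The maps $c$ are equivariant bijections. They are multiplicative because $g_a(x,x')=(g_ax,g_ax')$. For $f:X^l\to X^m$, the entries of $c(1\otimes f)$ and $(f\otimes1)c$ at $((y,b),(a,x))$ are
$$[a=b]\,f(g_a^{-1}y,x)\qquad\text{and}\qquad[a=b]\,f(y,g_ax).$$
They agree because $f$ is invariant, so $c$ is natural. The half-braiding of the tensor product is $(a,b,x)\mapsto(a,g_bx,b)\mapsto(g_ag_bx,a,b)$.

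(2) The entries of $c(f\otimes1)$ and $(1\otimes f)c$ at $((y,b),(a,x))$ are
$$f(b,a)\,[y=g_bx]\qquad\text{and}\qquad f(b,a)\,[y=g_ax].$$
They agree by hypothesis.

(3) The evaluations and coevaluations between $A$ and $\bar A$ are central by (2), since $g_{(a,a)}=1$ in both $A\times\bar A$ and $\bar A\times A$. Now take $\phi=c$ in formula (2). Each sum has at most one nonzero term, and
$$\theta^r(b,a)=[b=g_aa],\qquad\theta^l(b,a)=[b=g_ba].$$
If $b=g_aa$, then $g_b=g_ag_ag_a^{-1}=g_a$. If $b=g_ba$, then $g_a=g_b^{-1}g_bg_b=g_b$. So the two conditions are equivalent. ∎

For $\sigma\in S_n$, let $A_\sigma$ be the following crossed set. Its elements are the $n$-tuples with distinct entries, viewed as injections $a:\Omega_n\to\Omega$. The permutation $g_a$ sends $a_i$ to $a_{\sigma(i)}$ and fixes all other points. The underlying object of $A_\sigma$ is the image of $\xi_1$.

**Proof of (a).** For $z\in S_n$, the morphism $\xi_z$ is the bijection $a\mapsto az^{-1}$ of $A_\sigma$. Hence $\xi_z\xi_{z'}=\xi_{zz'}$, and $e_\rho$ is idempotent. For $z\in C$ we have $g_{az^{-1}}=g_a$. By Proposition 4(2), $e_\rho$ is therefore a central endomorphism of $A_\sigma^{\oplus r}$, and its image inherits a half-braiding.

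The matrix $E^i_j$ sends $(a,x)$ to $[x=a_i]\,(a,a_j)$. So for $a\in A_\sigma$ the matrix $d$ sends $(a,x)$ to $(a,g_ax)$. The inherited half-braiding is thus the stated one.

**Proof of (b).** Each $W_{\sigma,\rho}$ is a summand of $A_\sigma^{\oplus r}$. Conversely, $A_\sigma=W_{\sigma,\rho}$ for $r=1$ and $\rho(z)=|C|\,[z=1]$. So $\mathcal D_t$ consists of the summands of finite sums of products of the $A_\sigma$.

This category is closed under duals because $\bar A_\sigma=A_{\sigma^{-1}}$. Products of the $A_\sigma$ are crossed sets, so the two twists agree on them by Proposition 4(3). By naturality they agree on sums and summands. Hence $\mathcal D_t$ is ribbon.

The twist of $A_\sigma$ is $a\mapsto g_aa=a\sigma$, which is the morphism $\sigma^{-1}\xi_1$. By naturality, the twist of $W_{\sigma,\rho}$ is $(\sigma^{-1})^{\oplus r}e_\rho$.

**Proof of (c).** For a crossed set $A\subseteq\Omega^n$, put $A(N)=A\cap\Omega_N^n$. Restricting the matrices $c$ shows that $Q(A)$ is the crossed module $kA(N)$, with $a$ in degree $g_a\in S_N$.

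*Fullness.* A morphism $Q(A)\to Q(B)$ is an $S_N$-invariant matrix on $B(N)\times A(N)$ that vanishes where $g_a\ne g_b$. Two tuples from $\Omega_N$ in the same $G$-orbit are in the same $S_N$-orbit. So the matrix extends to a $G$-invariant matrix on $B\times A$, which we take to be zero on the orbits that miss $B(N)\times A(N)$.

The condition $g_a=g_b$ is $G$-invariant, so this extension is central by Proposition 4(2). It is the required lift. Fullness passes to direct sums, and it passes to summands by composing a lift with the two idempotents.

*Essential surjectivity.* A crossed module $M$ is the direct sum of its parts over the conjugacy classes. So assume that $M$ is supported on the class of $\sigma\in S_N$, and let $\rho$ be the representation of $C$ on $M_\sigma\cong k^r$.

Since $A_\sigma(N)=S_N$, we have $Q(A_\sigma^{\oplus r})=kS_N\otimes M_\sigma$, with $a\otimes v$ in degree $a\sigma a^{-1}$. The idempotent $Q(e_\rho)$ averages over the $C$-action $a\otimes v\mapsto az^{-1}\otimes zv$. Therefore
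$$Q(W_{\sigma,\rho})\cong kS_N\otimes_{kC}M_\sigma .$$
The map $a\otimes v\mapsto av$ is an isomorphism from this crossed module to $M$, because it takes $a\otimes M_\sigma$ bijectively to $M_{a\sigma a^{-1}}$. This proves Theorem 1. ∎

## 4. The whole center

### Infinite sums

For Theorem 2 we also need compositions that depend on $t$. For a finite set $T\subset\Omega$, let $G_T$ be its pointwise stabilizer. It has at most $(|T|+m)^m$ orbits on $\Omega^m$. Call a function on $\Omega^m$ *smooth* if it is $G_T$-invariant for some $T$.

Suppose that $T\subseteq\Omega_N$. An orbit whose tuples have $j$ distinct entries outside $T$ has $\prod_{i=0}^{j-1}(N-|T|-i)$ points in $\Omega_N^m$. So if $f$ is $G_T$-invariant, then $\sum_{x\in\Omega_N^m}f(x)$ is a polynomial in $N$ for these $N$. This polynomial is unchanged when $f$ is translated by an element of $G$. Define $\int_xf(x)$ to be its value at $t$.

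The integral is linear and $G$-invariant, and it is the ordinary sum on functions of finite support. The proof of Lemma 3 shows that all compositions are given by
$$(fh)(w,x)=\int_yf(w,y)h(y,x).$$

Fubini's rule holds. Indeed, let $f$ be $G_T$-invariant on $\Omega^l\times\Omega^m$. The polynomial attached to $f(x,\cdot)$ depends only on the $G_T$-orbit $O$ of $x$; call it $P_O$. The double sum over $\Omega_N\supseteq T$ is $\sum_O|O\cap\Omega_N^l|\,P_O(N)$. Evaluating at $t$ gives $\int_{(x,y)}f=\int_x\int_yf$.

### The coefficients of a half-braiding

Let $(V,c)$ be any object of the center. Write $V$ as the image of an idempotent matrix $e$ indexed by a finite disjoint union $I$ of powers of $\Omega$.

Let $\Lambda$ be the algebra of smooth $I\times I$ matrices $f$ with $efe=f$, multiplied using the integral. We write $1$ for its unit $e$. The group $G$ acts on $\Lambda$ by automorphisms, and $\Lambda^G=\operatorname{End}_{\mathcal R_t}(V)$. By the orbit count, $\dim\Lambda^{G_T}$ is bounded by a polynomial in $|T|$.

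All families in $\Lambda$ below are jointly smooth in their parameters and matrix indices. We integrate them entrywise. By Fubini's rule, multiplication distributes over these integrals.

For $x,y\in\Omega^m$, define $u_{y,x}\in\Lambda$ by
$$u_{y,x}(v',v)=c_{X^m}\big((y,v'),(v,x)\big)\qquad(v,v'\in I).$$
Then $h\cdot u_{y,x}=u_{hy,hx}$ for $h\in G$. Multiplicativity of $c$ gives $u_{y,x}=u_{y_m,x_m}\cdots u_{y_1,x_1}$. A morphism between two objects of the center is central exactly when it intertwines their coefficients $u_{j,i}$ for all $i,j\in\Omega$.

Naturality of $c$ says that $\int_yf(w,y)u_{y,x}=\int_yu_{w,y}f(y,x)$ for each $f:X^l\to X^m$. Apply this to the symmetry of $X^2$, to the idempotent of the diagonal in $\Omega^2$, and to the unique partition $X\to X^0$. We obtain, respectively:

* the $u_{j,i}$ commute;
* $u_{j,i}u_{j',i'}=0$ if exactly one of the equations $i=i'$, $j=j'$ holds (*orthogonality*);
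* $\int_ju_{j,i}=1$.

Multiplying the last relation by one of its terms shows that each $u_{j,i}$ is idempotent. These are relations satisfied by the entries of a permutation matrix, with $u_{j,i}$ standing for "$i$ is sent to $j$".

Put $q_i=1-u_{i,i}=\int_{j\ne i}u_{j,i}$. Let $\Omega^{[l]}$ be the set of $l$-tuples with distinct entries. For $a\in\Omega^{[l]}$, put $q_a=q_{a_1}\cdots q_{a_l}$. By orthogonality,
$$q_a=\int_{y\in Y(a)}u_{y,a},\qquad Y(a)=\{y\in\Omega^{[l]}:y_i\ne a_i\text{ for all }i\}.\tag{3}$$

### Proof of Theorem 2

**Step 1: $q_a=0$ for all sufficiently long $a$.** Let $x,y\in\Omega^m$ have $2m$ distinct entries in total, forming a set $T$. The $m!$ idempotents $u_{y\tau,x}$, for $\tau\in S_m$, lie in $\Lambda^{G_T}$. They are pairwise orthogonal and are $G$-translates of one another. So either they all vanish or they are linearly independent. Since $\dim\Lambda^{G_T}$ is bounded by a polynomial in $m$, we can fix $m\geq1$ such that $u_{y,x}=0$ for all such $x,y$.

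Now let $a\in\Omega^{[l]}$ with $l\ge3m$, and let $y\in Y(a)$. Each of the $l$ pairs $\{a_i,y_i\}$ meets at most two of the others, so $m$ of them are pairwise disjoint. Thus $u_{y,a}$ has a zero factor, and $q_a=0$ by (3).

**Step 2: decompose by the number of moved points.** The element $s=\int_iq_i$ is $G$-invariant and commutes with every $u_{j,i}$. It is therefore a central endomorphism of $V$. Since the $q_i$ are commuting idempotents,
$$(s-l)\,q_a=\int_{i\notin a}q_{(a,i)}\qquad(a\in\Omega^{[l]}),\tag{4}$$
where $i\notin a$ means that $i$ is not an entry of $a$. Integrating over $a$ and inducting on $l$ gives
$$\int_{a\in\Omega^{[l]}}q_a=s(s-1)\cdots(s-l+1).$$

By Step 1 this vanishes for $l=3m$. So in the center, $V$ is a finite direct sum of objects on which $s$ is a nonnegative integer. We may therefore assume that $s=n$. Then
$$\int_{a\in\Omega^{[n]}}q_a=n!.\tag{5}$$
Moreover, (4) and downward induction from Step 1 show that $q_a=0$ whenever $a$ has length greater than $n$.

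**Step 3: recover the permutations.** Let $a\in\Omega^{[n]}$, $y\in Y(a)$ and $j\notin a$. Orthogonality gives $u_{y,a}=u_{y,a}q_a$, and Step 2 gives $q_aq_j=0$. Hence
$$u_{y,a}\,u_{j,j}=u_{y,a}.\tag{6}$$
If $j$ is an entry of $y$, the left side is zero by orthogonality. So the only $y$ that contribute to (3) are the tuples $a\sigma$, where $\sigma$ lies in the set $\Delta\subseteq S_n$ of permutations without fixed points. For $\sigma\in\Delta$, put $p_{\sigma,a}=u_{a\sigma,a}$. These are idempotents, and
$$q_a=\sum_{\sigma\in\Delta}p_{\sigma,a}.\tag{7}$$

Regard $a$ as an element of $A_\sigma$. Then $p_{\sigma,a}\,u_{g_a(i),i}=p_{\sigma,a}$ for every $i\in\Omega$. If $i$ is an entry of $a$, this holds because $u_{g_a(i),i}$ is a factor of $p_{\sigma,a}$. Otherwise it is (6). By orthogonality,
$$u_{j,i}\,p_{\sigma,a}=p_{\sigma,a}\,u_{j,i}=[j=g_a(i)]\,p_{\sigma,a}.\tag{8}$$

**Step 4: split off $V$.** Let $V_0$ be $V$ with the symmetry as its half-braiding. It lies in $\mathcal D_t$, because $X$ with the symmetry is $A_\sigma$ for $\sigma=1\in S_1$.

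For $\sigma\in\Delta$, the block column and the block row with entries $p_{\sigma,a}$, for $a\in A_\sigma$, are $G$-invariant matrices. They define morphisms
$$\alpha_\sigma:V\to A_\sigma\otimes V_0,\qquad\beta_\sigma:A_\sigma\otimes V_0\to V.$$
The $(j,i)$ coefficient of the half-braiding of $A_\sigma\otimes V_0$ is block diagonal, with block $[j=g_a(i)]\cdot1$ at $a$. So (8) says exactly that $\alpha_\sigma$ and $\beta_\sigma$ are central. By (7) and (5),
$$\sum_{\sigma\in\Delta}\beta_\sigma\alpha_\sigma=\int_{a\in\Omega^{[n]}}\sum_{\sigma\in\Delta}p_{\sigma,a}^2=\int_{a\in\Omega^{[n]}}q_a=n!.$$
Thus $V$ is a summand, in the center, of $\bigoplus_{\sigma\in\Delta}A_\sigma\otimes V_0$. It therefore lies in $\mathcal D_t$. ∎
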